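\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Av}{\mathcal{P}}
\newcommand{\toP}{\overset{\mathbb{P}}{\longrightarrow}}

\begin{document}

\title{Central limit theorems for Hayashi--Yoshida-type statistics\\ at arbitrary stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The components of an It\^o semimartingale with jumps are observed at asynchronous stopping times which may depend on the process in any way. We show that smooth integrated volatility functionals can be estimated from such data at the rate $\sqrt n$ without a model for the observation times. Only a Lyapunov-type bound on the durations is required. The normalized error of our estimator is asymptotically a Brownian motion evaluated at an observable time. If this time converges in probability, we obtain a centered, stable and feasible central limit theorem. If it does not, confidence intervals based on a curved boundary remain valid. We prove that no procedure can avoid such a boundary: validity under all stopping times costs an iterated logarithm in length.
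\end{abstract}

\section{Introduction}

Much of high-frequency statistics concerns the spot covariance matrix $c$ of a $d$-dimensional It\^o semimartingale $X$, and in particular functionals
\begin{equation}\label{target}
G=\int_0^T g(c_s)\,ds .
\end{equation}
Integrated covariance, quarticity, correlation and regression coefficients are of this form. When $X$ is observed at the times $i/n$, Jacod and Rosenbaum (2013) estimate $G$ at the optimal rate $\sqrt n$ and give a feasible central limit theorem; see also Li, Liu and Xiu (2019). Transaction data differ from this setting in two ways. Each component $X^l$ has its own observation intervals $\I^l_i$, and the observation times react to the prices.

Hayashi and Yoshida (2005) dealt with the first difficulty by summing products of increments over all overlapping intervals; jumps are added in Bibinger and Vetter (2015). Martin and Vetter (2018) study the general sums
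\begin{equation}\label{HYf}
\sum_{i,j} f(\Delta^1_iX^1,\Delta^2_jX^2)\,1_{\{\I^1_i\cap \I^2_j\neq\emptyset\}}
\end{equation}
and prove laws of large numbers for normalized versions, which carry information on $c$. For these they need exogenous times. For asynchronous times they also need uncorrelated components or a monomial $f$, and the limits mix the volatility with the observation scheme. They name central limit theorems and truncated versions as open problems. The Fourier method of Chen (2019) covers general $g$ for exogenous asynchronous times, but with either a slower rate or an asymptotic bias.

For the second difficulty, Hayashi and Yoshida (2011) allow times which are predictable in a strong sense. Beyond this, the noise-free central limit theorems known to us concern linear $g$. For $d=1$, Fukasawa (2010) and Li, Mykland, Renault, Zhang and Zheng (2014) found that endogeneity creates a bias of the same order as the error; jumps are treated in Li, Chen, Liu and Jing (2014). The closest earlier work is Potiron and Mykland (2017). They correct this bias for the covariation of two assets whose observation times are hitting times of auxiliary It\^o processes, and they leave more assets and infinitely many jumps open. Under microstructure noise the rate is slower and the bias disappears; see Koike (2013).

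This paper treats both difficulties at once, for nonlinear $g$, in any dimension and with jumps of finite variation. The observation times are arbitrary stopping times, restricted only through the size of the durations. We construct statistics $\widehat G_n$ and $\widehat V_n$ with the following properties.
\begin{itemize}
\item For every such scheme, $\sqrt n(\widehat G_n-G)$ is asymptotically the terminal value of a continuous local martingale. Its quadratic variation is tight and is estimated by $\widehat V_n$, and it is asymptotically orthogonal to every bounded martingale (Theorem \ref{main}).
\item If the single observable number $\widehat V_n$ converges in probability, the limit is centered mixed normal (Theorem \ref{clt}). We verify this for hitting times and for price-dependent intensities in any dimension (Proposition \ref{examples}).
\item Without any convergence, an explicit confidence interval of length $O_\P(n^{-1/2})$ is valid (Theorem \ref{honest}). Every interval that is valid under all stopping times must pay essentially the same price (Theorem \ref{lower}).
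\end{itemize}
We do not know of an earlier central limit theorem at rate $\sqrt n$ for nonlinear $g$ under general stopping times, even for $d=1$.

The main new device is a correction that does not estimate a limiting bias, since none need exist. We subtract from the integrand of the Hayashi--Yoshida error an observable version of its own moving average. What remains oscillates quickly, whatever the scheme does. The same correction removes a second term of order $n^{-1/2}$, which arises for nonlinear $g$ from the interaction of endogeneity and leverage. The other ingredients are borrowed: truncation from Mancini (2009), the jackknife from Li, Liu and Xiu (2019), variance estimation by differences of neighbouring blocks from Mykland and Zhang (2017), and curved boundaries from Robbins (1970).

Section \ref{sec:frame} contains the model. The estimator and its central limit theorem are the subject of Section \ref{sec:clt}, and Section \ref{sec:ci} deals with schemes whose variance does not converge. Section \ref{sec:out} lists open questions, and the proofs follow in Section \ref{sec:proofs}.

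\section{Framework and motivation}\label{sec:frame}

On a filtered space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions let
\begin{equation}\label{model}
X_t=Y_t+\int_0^t\!\!\int\varphi(s,z)\,\mu(ds,dz),\qquad Y_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s .
\end{equation}
Here $W$ is a multivariate Brownian motion, $\mu$ is a Poisson random measure with compensator $ds\otimes\lambda(dz)$, $b$ and $\sigma$ are progressively measurable, and $\varphi$ is predictable. The process $c=\sigma\sigma^*$ is c\`adl\`ag, and $C_t=\int_0^tc_s\,ds$. We write $|\cdot|$ for Euclidean norms and for lengths of intervals.

The function $g$ is real-valued and $C^3$ on an open convex set $\mathcal O$ of symmetric matrices, and is set to zero elsewhere. Its gradient $\nabla g=(\partial_{kl}g)$ is taken symmetric, and $\nabla g\cdot A=\sum_{k,l}\partial_{kl}g\,A^{kl}$.

\begin{condition}\label{condX}
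Almost surely the closure of $\{c_t:t\le T\}$ lies in $\mathcal O$. There are $r\in[0,1)$ and stopping times increasing to infinity, strictly before each of which $X$ agrees with a process of the form \eqref{model} such that:
\begin{itemize}
\item[(i)] $b$ and $\sigma$ are bounded;
\item[(ii)] $|\varphi(s,z)|\le\gamma(z)$ for a bounded function $\gamma$ with $\int\gamma^r\,d\lambda<\infty$, where $0^0=0$;
\item[(iii)] $c_t=c_0+\int_0^t\tilde b_s\,ds+N_t$, where $\tilde b$ is bounded and the entries of $N$ are square-integrable martingales whose predictable quadratic variations have bounded densities. \qed
\end{itemize}
\end{condition}

This is the localized form of the usual assumptions for estimating \eqref{target}. It allows leverage and jumps in $c$.

For each $n$, the component $X^l$ is observed at stopping times $0=t^l_0<t^l_1<\dots$ tending to infinity. The index $n$ is suppressed. We put $\I^l_i=(t^l_{i-1},t^l_i]$ and $\Delta^l_iX=X_{t^l_i}-X_{t^l_{i-1}}$, and we denote the mesh by $|\pi_n|_T=\max_{l,i}|\I^l_i\cap[0,T]|$.

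\begin{condition}\label{condS}
For some $\kappa\in(1/2,1]$ with $\kappa(2-r)>1$,
\[
n\sum_{l,i}|\I^l_i\cap[0,T]|^2=O_\P(1),\qquad |\pi_n|_T=O_\P(n^{-\kappa}). \tag*{\qed}
\]
\end{condition}

The first bound is needed for the rate $\sqrt n$ even for the realized variance of a Brownian motion at deterministic times. It already implies $|\pi_n|_T=O_\P(n^{-1/2})$. For finitely many jumps ($r=0$) the second bound therefore asks only for an arbitrarily small gain in the exponent. By H\"older's inequality, both bounds hold with $\kappa=1-2/p$ if the sums $n^{p/2-1}\sum_i|\I^l_i\cap[0,T]|^{p/2}$ of Martin and Vetter (2018) are tight for some $p>4$. Durations may be arbitrarily short, and the components may be observed at different frequencies.

\begin{example}\label{exhit}
Let $d=1$, let $X$ be continuous, and observe $X$ whenever it has moved by $-\beta^-/\sqrt n$ or $\beta^+/\sqrt n$ since the last observation. If $\beta^-=\beta^+=1$, the realized quarticity $n\sum_i(\Delta_iX)^4$ equals the realized variance. It converges to $C_T$ and says nothing about $\int_0^Tc_s^2\,ds$. If $\beta^-\ne\beta^+$, even the normalized error of the realized variance has the asymptotic bias $\frac23(\beta^+-\beta^-)(X_T-X_0)$; see Fukasawa (2010). \qed
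\end{example}

\section{The estimator and its central limit theorem}\label{sec:clt}

Choose a window $h=n^{-\eta}$, a shorter window $\ell=n^{-\zeta}$ and a threshold $u=n^{-\varpi}$ with
\begin{equation}\label{tuning}
\tfrac12<\eta<\zeta<2\varpi<\kappa,\qquad 3\eta<1+\kappa,\qquad 2\varpi(2-r)>1 .
\end{equation}
This is possible under Condition \ref{condS}. Let $\widehat\Delta^l_i=\Delta^l_iX^l\,1_{\{|\Delta^l_iX^l|\le u\}}$.

For $s\in\I^l_i$ put $\tau^l(s)=t^l_{i-1}$ and $\tau^l_+(s)=t^l_i$. Let $\tau^{kl}(s)$ be the last observation time of $X^k$ not exceeding $\tau^l(s)$, and set
\[
U^{kl}_s=Y^k_s-Y^k_{\tau^{kl}(s)} .
\]
Up to end effects and jumps, the error of the Hayashi--Yoshida estimator is $\int U^{kl}dY^l+\int U^{lk}dY^k$. Under endogenous sampling $U$ can have a local mean of order $n^{-1/2}$, and this causes the bias. To remove it we use the lagged moving average
\[
\Av f(t)=\frac1\ell\int_{t-2\ell}^{t-\ell}f(s)\,ds\qquad(f(s)=0\text{ for }s\le0).
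\]
Let $\widehat U^{kl}_s$ be the sum of the $\widehat\Delta^k_i$ with $\I^k_i\subset(\tau^{kl}(s),\tau^k_+(s)]$, and let $\widehat m_t=\Av\widehat U(t)$. In $\widehat m_t$ only increments completed by time $t$ are used, which is no restriction once the mesh is below $\ell$. Define
\begin{equation}\label{Chat}
\widehat C^{kl}_t=\sum_{i,j:\,t^k_i\vee t^l_j\le t}\widehat\Delta^k_i\widehat\Delta^l_j\,1_{\{\I^k_i\cap\I^l_j\ne\emptyset\}}
-\sum_{j:\,t^l_j\le t}\widehat m^{kl}_{t^l_{j-1}}\widehat\Delta^l_j-\sum_{i:\,t^k_i\le t}\widehat m^{lk}_{t^k_{i-1}}\widehat\Delta^k_i .
\end{equation}
The first sum is \eqref{HYf} for the truncated product. With $\widehat c_t=(\widehat C_{t+h}-\widehat C_t)/h$ and $T'=T-2h$, our statistics are
\begin{align*}
\widehat G_n&=\int_0^{T'}\Big[2g\Big(\frac{\widehat c_t+\widehat c_{t+h}}2\Big)-\frac{g(\widehat c_t)+g(\widehat c_{t+h})}2\Big]dt,\\
\widehat V_n&=\frac{nh}2\int_0^{T'}\big(g(\widehat c_{t+h})-g(\widehat c_t)\big)^2dt .
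\end{align*}
Neither involves derivatives of $g$. To describe the error we put $m=\Av U$, $H=U-m$ and
\[
Z^n_t=2\sqrt n\sum_{k,l}\int_0^t\partial_{kl}g(c_s)\,H^{kl}_s\,(\sigma_s\,dW_s)^l .
\]

\begin{theorem}\label{main}
Under Conditions \ref{condX} and \ref{condS} and \eqref{tuning}:
\begin{itemize}
\item[(i)] $\sqrt n(\widehat G_n-G)-Z^n_T\toP0$;
\item[(ii)] $\widehat V_n-\langle Z^n\rangle_T\toP0$ and $\langle Z^n\rangle_T=O_\P(1)$;
\item[(iii)] $\sup_{t\le T}|\langle Z^n,\Xi\rangle_t|\toP0$ for every bounded martingale $\Xi$.
\end{itemize}
In particular $\widehat G_n-G=O_\P(n^{-1/2})$.
\end{theorem}

No characteristic of the observation scheme is assumed to converge here. Part (iii) is the property which fails for the uncorrected estimator in Example \ref{exhit}. It leads to the following result.

\begin{theorem}\label{clt}
In the situation of Theorem \ref{main} suppose that $\widehat V_n\toP V$ for some random variable $V$. Then $\sqrt n(\widehat G_n-G)$ converges stably in law to $\sqrt V\,\mathcal N$, where $\mathcal N$ is standard normal and independent of $\F$. If $V>0$ almost surely, then
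\[
\sqrt{n/\widehat V_n}\,(\widehat G_n-G)\longrightarrow N(0,1)\quad\text{in law}.
\]
\end{theorem}

\begin{remark}\label{rem}
(a) Since $\widehat G_n$ and $Z^n$ are linear in $g$, both theorems extend to vector-valued $g$ by polarization and the Cram\'er--Wold device.

(b) For measurable $f$ of polynomial growth, the Gaussian expectation $g(c)=\int f\,dN(0,c)$ is smooth on the positive definite matrices. For invertible $c$ we thus estimate $\int_0^T\!\int f\,dN(0,c_s)\,ds$, which is the limit of the normalized version of \eqref{HYf} under equidistant synchronous sampling. This includes $f(x)=|x_1|^{p_1}|x_2|^{p_2}$ for correlated components, and the observation scheme no longer enters the limit.

(c) For deterministic times with mesh $O(1/n)$, the martingale part of $U$ is centered and uncorrelated at lags beyond $O(1/n)$. Hence $n\int_0^T|m_s|^2ds\toP0$, and the correction is negligible. For the times $i/n$ this gives $V=2\int_0^T\operatorname{tr}\big((\nabla g(c_s)c_s)^2\big)ds$, the variance of Jacod and Rosenbaum (2013). \qed
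\end{remark}

By Theorem \ref{main}(ii), the assumption of Theorem \ref{clt} is equivalent to the convergence of $\langle Z^n\rangle_T$. We check it for two endogenous mechanisms. Both are driven by the price moves since the last observations, $D^n_t=(\sqrt n\,U^{ll}_t)_{l\le d}$.
\begin{itemize}
\item[(a)] \emph{Hitting times.} $X^l$ is observed whenever $D^{n,l}$ reaches $-\beta^-_l$ or $\beta_l^+$, where $\beta_l^\pm>0$.
\item[(b)] \emph{Price-dependent intensities.} Let $\Lambda_l$ be continuous with values in a compact subset of $(0,\infty)$. Take independent standard $(\F_t)$-Poisson measures on $\mathbb R_+^2$, one for each $l$. Then $X^l$ is observed at $t$ if the $l$-th measure has a point $(t,z)$ with $z\le n\Lambda_l(D^n_t)$.
\end{itemize}
The \emph{frozen model} with parameter $\sigma$ is the same mechanism with $n=1$ and $X=\sigma W$.

\begin{proposition}\label{examples}
Let $X$ be continuous and satisfy Condition \ref{condX}, with $\sigma$ c\`adl\`ag and $c_t$, $c_{t-}$ invertible. In both cases Condition \ref{condS} holds for every $\kappa<1$. In the frozen model $U_t$ has a limit law $\nu(\sigma)$ as $t\to\infty$, and $\widehat V_n\toP V$ with
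\[
V=4\int_0^T\sum_{k,l,k',l'}\partial_{kl}g(c_s)\,\partial_{k'l'}g(c_s)\,c^{ll'}_s\operatorname{Cov}_{\nu(\sigma_s)}(U^{kl},U^{k'l'})\,ds .
\]
The integrand is positive whenever $\nabla g(c_s)\ne0$.
\end{proposition}

In Example \ref{exhit} the law $\nu$ is triangular on $(-\beta^-,\beta^+)$ with mode $0$. Hence $V=\frac29\big((\beta^-)^2+\beta^-\beta^++(\beta^+)^2\big)\int_0^Tg'(c_s)^2c_s\,ds$. For $g(c)=c$ this is the conditional variance found by Fukasawa (2010), now without the bias.

\section{Confidence intervals without a limiting variance}\label{sec:ci}

A stopping time may react to the estimation error itself. For instance, sampling may become much denser as soon as the error is large, which freezes the error at that value. This is the optional stopping effect of sequential analysis (Anscombe, 1954), and it suggests the following remedy. Throughout this section $B$ is a standard Brownian motion.

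\begin{theorem}\label{honest}
Let $w:[0,\infty)\to(0,\infty)$ be continuous with $\P(|B_v|<w(v)\text{ for all }v\ge0)\ge1-\alpha$. Under the assumptions of Theorem \ref{main},
\[
\liminf_{n\to\infty}\P\big(|\widehat G_n-G|\le n^{-1/2}w(\widehat V_n)\big)\ge1-\alpha .
\]
\end{theorem}

For any $v_0>0$ one may take $w(v)^2=(v+v_0)\log\big((v+v_0)/(v_0\alpha^2)\big)$; see Robbins (1970). By the law of the iterated logarithm there are also admissible boundaries with $w(v)\sim\sqrt{2v\log\log v}$ as $v\to\infty$.

One might hope that a different estimator avoids the boundary. We show that this is impossible already for $d=T=1$, $g(c)=c$ and deterministic Lipschitz volatility. Fix $0=s_0<s_1<\dots<s_q=1$ and put $s_{k,n}=\lfloor ns_k\rfloor/n$. For $\theta\in\mathbb R^q$ and large $n$ let $X^\theta=\int(c^\theta)^{1/2}dW$ and $G^\theta=\int_0^1c^\theta_t\,dt$, where
\[
c^\theta_t=1+n^{-1/2}\sum_{k=1}^q\theta_k\phi_k(t),\qquad \phi_k(t)=1\wedge\sqrt n\,\big((t-s_{k-1,n})\wedge(s_{k,n}-t)\big)_+ .
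\]
The scheme $\pi^k$ has spacing $1/n$ up to time $s_{k,n}$ and spacing $1/n^2$ afterwards. We also admit $\pi^S$ for every random index $S$ such that $s_{S,n}$ is a stopping time. All these schemes satisfy Condition \ref{condS} with $\kappa=1$.

An interval $I_n$, computed from the observed times and values, is called \emph{honest} if for every $R>0$
\[
\liminf_{n\to\infty}\ \inf_{|\theta|_\infty\le R}\ \inf_S\ \P\big(G^\theta\in I_n(X^\theta,\pi^S)\big)\ge1-\alpha .
\]

\begin{theorem}\label{lower}
Let $I_n$ be honest. Suppose that there are constants $w_k>0$ such that $\P(\sqrt n\,|I_n(X^\theta,\pi^k)|\le2w_k)\to1$ for all $\theta$ and $k$. Then
\begin{equation}\label{nec}
\P\big(|B_{2s_k}|>w_k\text{ for some }k\le q\big)\le2\alpha .
\end{equation}
Conversely, the interval of Theorem \ref{honest} is honest, and under $\pi^k$ its length times $\sqrt n$ converges in probability to $2w(2s_k)$.
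\end{theorem}

So the boundary condition of Theorem \ref{honest} is necessary up to the factor $2$ in the level, and the price is paid under deterministic schemes. The classical interval under $\pi^k$ has $w_k=z\sqrt{2s_k}$ with a normal quantile $z$. Take $s_k=2^{k-q}$ for $k\ge1$. Then $B_{2s_k}/\sqrt{2s_k}$ is a stationary Gaussian sequence with geometrically decaying correlations, so its maximum is equivalent in probability to $\sqrt{2\log q}$ as $q\to\infty$ (Berman, 1964). For $\alpha<1/2$, inequality \eqref{nec} thus forces
\[
z\ge(1+o(1))\sqrt{2\log\log(s_q/s_1)} .
\]
No universal constant multiple of the classical length is compatible with honesty.

\section{Outlook}\label{sec:out}

Our results concern the rate and the validity of inference. We do not claim that $V$ is the smallest possible variance under asynchronous or endogenous sampling. Microstructure noise, jumps of infinite variation and rough volatility are not covered. We also do not know whether the restriction $\kappa(2-r)>1$ can be relaxed, or whether the factor $2$ in \eqref{nec} can be removed.

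\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

The letter $K$ denotes constants independent of $n$. We write $x_n\prec y_n$ if $x_n=O_\P(n^\varepsilon y_n)$ for every $\varepsilon>0$. For the proof of Theorem \ref{main} we make three reductions, each of which changes the statistics only on an event of arbitrarily small probability.

First, we assume that Condition \ref{condX}(i)--(iii) holds for $X$ itself. In particular $\E|c_t-c_s|^2\le K|t-s|$.

Second, we choose a compact convex subset of $\mathcal O$ which contains the path of $c$ with high probability. We replace $g$ by a compactly supported $C^3$ function that agrees with $g$ near this set. This is justified by the last claim of Lemma \ref{decomp}, which does not involve $g$.

Third, we decrease $\kappa$ slightly, keeping \eqref{tuning}, so that $\delta=n^{-\kappa}\ge1/n$ and $|\pi_n|_T=o_\P(\delta)$. Consider the first time $s$ at which some $s-\tau^l(s)$ reaches $\delta$ or $n\sum_{l,i}|\I^l_i\cap[0,s]|^2$ reaches a large constant. From this stopping time on, we observe all components with spacing $1/n$. We may therefore assume that surely
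\begin{equation}\label{surely}
|\I^l_i|\le\delta,\qquad \sum_{l,i}|\I^l_i\cap[0,T]|^2\le K/n .
\end{equation}

Put $\rho=n^{\varepsilon_0}\delta^{1/2}$ with $\varepsilon_0>0$ small. By \eqref{tuning}, the sequences
\begin{equation}\label{small}
nh^2,\quad \frac{\rho^2}{nh^3},\quad \frac{\rho^2}h,\quad nh\rho^2,\quad \frac\rho u,\quad \frac{u^2}\ell,\quad \frac\ell h,\quad \sqrt n\,u^{2-r}
\end{equation}
tend to zero at polynomial speed. Also $\delta\le u^2\le\ell\le h\le n^{-1/2}\le\rho$.

We use two elementary facts. By the Burkholder--Davis--Gundy (BDG) inequality and a union bound, the increments of $Y$ over intervals of length at most $3\delta$ are uniformly $\prec\delta^{1/2}$. In particular $\sup_{s\le T}|U_s|\prec\delta^{1/2}$. Further, if $\xi_t$ is $\F_{t+v}$-measurable and $\E[\xi_t|\F_t]=0$, then $\xi_s$ and $\xi_t$ are uncorrelated for $|t-s|\ge v$. Hence, for every interval $I$,
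\begin{equation}\label{lag}
\E\Big|\int_I\xi_t\,dt\Big|^2\le2v\int_I\E|\xi_t|^2dt .
\end{equation}

\begin{lemma}\label{L2}
Let $U'^{kl}_s=Y^k_{\tau^k_+(s)}-Y^k_s$. Then $\E\int_0^T|U_s|^2ds+\E\int_0^{T-\ell}|U'_s|^2ds\le K/n$.
\end{lemma}

\begin{proof}
Intersect all intervals with $[0,T]$ and put $\omega^l_i=\sup_{s\in\I^l_i}|Y_s-Y_{t^l_{i-1}}|$. The BDG inequality between stopping times and \eqref{surely} give $\E\sum_i(\omega^l_i)^4\le K/n$. The integral of $|U'^{kl}|^2$ is at most $4\sum_i|\I^k_i|(\omega^k_i)^2$.

Split $U^{kl}_s$ at the time $\tau^l(s)$. The intervals $\I^l_j$ whose left endpoint lies in $[t^k_{i-1},t^k_i)$ have total length at most $|\I^k_i|+|\I^l_{j(i)}|$, where $j(i)$ is the last of them. The map $i\mapsto j(i)$ is injective where it is defined. Thus
\[
\int_0^T|U^{kl}_s|^2ds\le2\sum_j|\I^l_j|(\omega^l_j)^2+2\sum_i(\omega^k_i)^2\big(|\I^k_i|+|\I^l_{j(i)}|\big).
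\]
Both claims now follow from $2xy\le x^2+y^2$ and \eqref{surely}.
\end{proof}

\begin{lemma}\label{jumps}
Let $z^l_i=\widehat\Delta^l_i-\Delta^l_iY^l$ and $L_t=\int_0^{t\vee0}\!\int(\gamma\wedge u)\,d\mu$. Then $L_T=O_\P(u^{1-r})$ and $\sup_{t\le T}(L_t-L_{t-5h})\prec u$. With probability tending to one, $|z^l_i|\le2\Delta^l_iL$ whenever $t^l_i\le T$.
\end{lemma}

\begin{proof}
We have $\int(\gamma\wedge u)\,d\lambda\le Ku^{1-r}$, which gives the first claim. The exponential formula for Poisson measures yields $\E\exp((L_t-L_{t-5h})/u)\le\exp(Khu^{-r})\le K$. A union bound over a grid of mesh $h$ gives the second claim.

With probability tending to one, all $|\Delta^l_iY^l|$ are at most $u/2$. Let $x$ be the increment of $X^l-Y^l$ over $\I^l_i$. If the increment of $X^l$ is kept, then $z^l_i=x$ and $|x|\le3u/2$. Otherwise $|z^l_i|\le u/2\le|x|$. In both cases $|z^l_i|\le2(|x|\wedge u)\le2\Delta^l_iL$.
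\end{proof}

\subsection{Proofs for Section \ref{sec:clt}}

We first show that the observable correction is close to $m$. Put $\widetilde m^{kl}_s=\widehat m^{kl}_{\tau^l(s)}$. This process is predictable, because $\delta\le\ell$.

\begin{lemma}\label{mhat}
We have $\sup_{s\le T}|\widetilde m_s|\prec\delta^{1/2}$ and $n\int_0^T|\widetilde m_s-m_s|^2ds\toP0$.
\end{lemma}

\begin{proof}
Fix $k,l$ and drop these indices from $U$. Write $\widehat U=U+U'+U''$, where $U''_s$ is the sum of the $z^k_i$ with $\I^k_i\subset(\tau^{kl}(s),\tau^k_+(s)]$. A given $z^k_i$ occurs only for $s\in(t^k_{i-1},t^k_{i-1}+2\delta]$. On the event of Lemma \ref{jumps} we get
\[
|\Av U''(\tau^l(s))|\le K\delta\ell^{-1}(L_s-L_{s-5\ell}).
\]
The supremum of the right-hand side is $\prec\delta u/\ell\le\delta^{1/2}$, and its integral is $\prec\delta u^{1-r}$. So the integral of its square is $\prec\delta u^{2-r}$, which is $o_\P(1/n)$. Since $U$ and $U'$ are uniformly $\prec\delta^{1/2}$, the first claim follows as well.

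For $f=U+U'$, the difference $\Av f(\tau^l(s))-\Av f(s)$ is bounded by $\ell^{-1}$ times the integral of $|f|$ over $[s-\ell-\delta,s-\ell]\cup[s-2\ell-\delta,s-2\ell]$. By Lemma \ref{L2}, its $L^2(ds)$-norm is $O_\P(n^{-1/2}\delta/\ell)$.

It remains to bound $\Av U'$. Integration by parts on each observation interval gives
\[
\int_0^tU'_s\,ds=\int_0^t(s-\tau^k(s))\,dY^k_s+(t-\tau^k(t))U'_t .
\]
Now $\Av U'(t)$ is $\ell^{-1}$ times the increment of this expression over $[t-2\ell,t-\ell]$. Using $\int_0^T(s-\tau^k(s))^2ds\le K\delta/n$ and Lemma \ref{L2}, we obtain
\[
\E\int_0^T|\Av U'(t)|^2dt\le K\frac{\delta}{n\ell}+K\frac{\delta^2}{n\ell^2}=o(1/n). \qedhere
\]
\end{proof}

The next lemma is the reason for the correction. Its proof is pathwise, so nothing in it has to be adapted.

\begin{lemma}\label{osc}
Let $\chi$ be a measurable process, not depending on $n$, with $\int_0^T\chi_s^2ds<\infty$ almost surely. Then
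\[
\sqrt n\int_0^T\psi_s\chi_sH^{kl}_s\,ds\toP0,
\]
uniformly over all functions $\psi$ which are bounded by $K$ and have total variation at most $K/h$. The same holds with $H$ replaced by any $\bar H$ with $n\int_0^T|\bar H_s-H_s|^2ds\toP0$.
\end{lemma}

\begin{proof}
Extend $\psi$ and $\chi$ by zero and put $f=\psi\chi$. By Fubini's theorem,
\[
\int_0^Tf_sH^{kl}_s\,ds=\int_0^TU^{kl}_s\Big(f_s-\frac1\ell\int_\ell^{2\ell}f_{s+x}\,dx\Big)ds .
\]
By Lemma \ref{L2} it suffices to show that $\sup_{0\le x\le2\ell}\int(f_{s+x}-f_s)^2ds\to0$ almost surely, uniformly in $\psi$. We have $\int|\psi_{s+x}-\psi_s|\,ds\le Kx/h$. Hence, for every $M>0$,
\[
\int(f_{s+x}-f_s)^2ds\le K\int(\chi_{s+x}-\chi_s)^2ds+KM^2\frac\ell h+K\int\chi_s^21_{\{|\chi_s|>M\}}ds .
\]
Let $n\to\infty$, using the continuity of translations in $L^2$, and then $M\to\infty$. The last claim follows from the Cauchy--Schwarz inequality.
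\end{proof}

Define the predictable process
\[
\bar H_s=(U_s-\widetilde m_s)\,1_{\{|U_s-\widetilde m_s|\le2\rho,\ \int_0^s|\widetilde m_v-m_v|^2dv\le1/n\}} .
\]
Since $\Av$ is a contraction in $L^2[0,T]$, Lemmas \ref{L2} and \ref{mhat} give
\begin{equation}\label{Hbar}
|\bar H|\le2\rho,\qquad \E\int_0^T|\bar H_s|^2ds\le K/n,\qquad n\int_0^T|\bar H_s-H_s|^2ds\toP0 .
\end{equation}
Let $M$ be the martingale part and $M'$ the drift part of the matrix process $\int\bar H^{kl}dY^l+\int\bar H^{lk}dY^k$.

\begin{lemma}\label{decomp}
On events $\Omega_n$ with $\P(\Omega_n)\to1$ we have, for all $t\le T-h$,
\[
\widehat c_t=\bar c_t+A_t+\varepsilon_t+\vartheta_t .
\]
Here $\bar c_t$, $A_t$ and $\varepsilon_t$ are the increments over $[t,t+h]$, divided by $h$, of $C$, $M$ and $M'+e$ respectively. The processes $e$ and $\vartheta$ satisfy
\[
|e_t|\le K\rho(|U_t|\wedge\rho),\qquad \sup_t|\vartheta_t|\prec u^2/h,\qquad \int_0^{T-h}|\vartheta_t|\,dt\prec u^{2-r}.
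\]
Moreover $\sup_t|\widehat c_t-\bar c_t|\toP0$.
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the event on which the bound on $z^l_i$ in Lemma \ref{jumps} holds, $|U|$ and $|\widetilde m|$ are at most $\rho$ on $[0,T]$, and $\int_0^T|\widetilde m-m|^2ds\le1/n$. There $\bar H=U-\widetilde m$. We set $e$ and $\vartheta$ to zero outside $\Omega_n$.

\emph{Jumps.} In \eqref{Chat} replace each displayed $\widehat\Delta$ by the corresponding increment of $Y$, keeping $\widehat m$, and call the result $\widetilde C$. The change in the double sum is
\[
\sum z^k_i\widehat\Delta^l_j+\sum(\Delta^k_iY^k)z^l_j ,
\]
summed over overlapping pairs. Consider the pairs with $t^k_i\vee t^l_j\in(t,t+h]$. All their intervals lie in $(t-2\delta,t+h]$. For fixed $i$, the indices $j$ which occur are consecutive, and their intervals have total length at most $3\delta$. By Lemma \ref{jumps}, the sum of the $\widehat\Delta^l_j$ over these $j$ is $\prec u$, uniformly in $i$ and $t$. The second sum is treated in the same way with $j$ fixed. In the two correction terms of \eqref{Chat} we use $|\widehat m|\le\rho\le u$.

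Therefore the increment of $\widehat C-\widetilde C$ over $[t,t+h]$, which we call $h\vartheta_t$, is at most $\Theta_n(L_{t+h}-L_{t-2\delta})$ in norm, where $\Theta_n\prec u$. Both bounds on $\vartheta$ follow from Lemma \ref{jumps}.

\emph{The continuous part.} Let $Q^{kl}_t$ be the sum, over all overlapping pairs, of the products of the increments of the stopped processes $Y^k_{\cdot\wedge t}$ and $Y^l_{\cdot\wedge t}$. Let $v$ be an observation time of $X^k$ or $X^l$, and let $t>v$ not exceed the next such time. With $y=Y_t-Y_v$, expanding the products gives
\[
Q^{kl}_t-Q^{kl}_v=U^{kl}_{v+}\,y^l+U^{lk}_{v+}\,y^k+y^ky^l .
\]
By the product rule, $Q^{kl}=C^{kl}+\int U^{kl}dY^l+\int U^{lk}dY^k$.

The double sum in $\widetilde C^{kl}_t$ differs from $Q^{kl}_t$ only through pairs containing an interval that is incomplete at time $t$. By inclusion and exclusion, these contribute at most $|U^{kl}_tU^{ll}_t|+|U^{lk}_tU^{kk}_t|+|U^{kk}_tU^{ll}_t|$. The first correction sum differs from $\int_0^t\widetilde m^{kl}dY^l$ by at most $|\widetilde m^{kl}_tU^{ll}_t|$, and the second is symmetric. Hence $\widetilde C=C+M+M'+e$ on $\Omega_n$, with $e$ as stated.

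Finally, the BDG inequality and a union bound give $\sup_t|A_t|\prec\rho h^{-1/2}$, and $\sup_t|\varepsilon_t|\le K(\rho+\rho^2/h)$. The last claim follows from \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We write $\|\xi\|_p^p=\E\int|\xi_t|^pdt$, where the integral is over $[0,T']$ or, for $A$ and $\varepsilon$, over $[0,T-h]$. Put
\[
a_t=\bar c_t-c_t,\quad a'_t=\bar c_{t+h}-c_t,\quad x_t=a_t+A_t,\quad y_t=a'_t+A_{t+h}.
\]
By \eqref{Hbar} and the BDG inequality, for $p\ge2$,
\begin{equation}\label{mom}
\E[|A_t|^2|\F_t]\le K\frac{\rho^2}h,\qquad \|A\|_p^p\le\frac K{nh}\Big(\frac{\rho^2}h\Big)^{p/2-1}.
\end{equation}
Using also Lemmas \ref{L2} and \ref{decomp} and $nh^2\le1$,
\begin{equation}\label{mom2}
\|a\|_2^2+\|a'\|_2^2\le Kh,\qquad \|\varepsilon\|_2\le\frac{K\rho}{h\sqrt n},\qquad \|x\|_2+\|y\|_2+\|\varepsilon\|_2\le\frac K{\sqrt{nh}} .
\end{equation}
Let $\Phi(x,y)=2g(\frac{x+y}2)-\frac12g(x)-\frac12g(y)$ and
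\[
\psi_s=\frac1{2h}\int_{[s-2h,s]\cap[0,T']}\nabla g(c_t)\,dt .
\]
The process $\psi$ is predictable, bounded, and Lipschitz with constant $K/h$. We call a term negligible if it is $o_\P(n^{-1/2})$, and we use \eqref{small} throughout.

\emph{Step 1. Jumps, edges and drift.} As $\Phi$ is Lipschitz, omitting $\vartheta$ changes $\widehat G_n$ by a term $\prec u^{2-r}$, which is negligible.

Both partial gradients of $\Phi$ at $(c+x,c+y)$ equal $\frac12\nabla g(c)+O(|x|+|y|)$. So omitting $\varepsilon$ changes $\widehat G_n$ by
\[
\frac12\int_0^{T'}\nabla g(c_t)\cdot(\varepsilon_t+\varepsilon_{t+h})\,dt
\]
plus a remainder. By \eqref{mom2} the remainder has $L^1$-norm at most $Kn^{-1/2}\rho(nh^3)^{-1/2}$. The contribution of $M'$ to the integral is $\int_0^T\psi_s\cdot dM'_s$, which is negligible by Lemma \ref{osc} with $\chi=b^l$. The contribution of $e$ is
\[
\frac1{2h}\int_{2h}^{T'}\big(\nabla g(c_{t-2h})-\nabla g(c_t)\big)\cdot e_t\,dt+O(\rho^2).
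\]
Its $L^1$-norm is at most $Kn^{-1/2}\rho h^{-1/2}+K\rho^2$. Thus, up to negligible terms, $\widehat G_n=\int_0^{T'}\Phi(c_t+x_t,c_t+y_t)\,dt$.

\emph{Step 2. Taylor expansion.} The squares cancel in the expansion of $\Phi$:
\[
\Phi(c+x,c+y)=g(c)+\tfrac12\nabla g(c)\cdot(x+y)+\tfrac12\nabla^2g(c)(x,y)+O(|x|^3+|y|^3).
\]
Since $a$ and $a'$ are bounded, \eqref{mom} and \eqref{mom2} give $\|x\|_3^3+\|y\|_3^3\le Kh+Kn^{-1/2}\rho(nh^3)^{-1/2}$. So the cubic terms are negligible. Further,
\[
g(c_t)+\tfrac12\nabla g(c_t)\cdot(a_t+a'_t)=\frac1{2h}\int_t^{t+2h}\big(g(c_s)+O(|c_s-c_t|^2)\big)ds,
\]
and the integral of this over $[0,T']$ is $G+O_\P(h)$. By the stochastic Fubini theorem we arrive at
\begin{equation}\label{twoterms}
\widehat G_n-G=\int_0^T\psi_s\cdot dM_s+\frac12\int_0^{T'}\nabla^2g(c_t)(x_t,y_t)\,dt+o_\P(n^{-1/2}).
\end{equation}

\emph{Step 3. The cross term.} We split the pair $(x_t,y_t)$ bilinearly into $(a_t,a'_t)$, $(x_t,A_{t+h})$ and $(A_t,a'_t)$. The first contributes $O_\P(h)$.

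In the second, $x_t$ is $\F_{t+h}$-measurable and $\E[A_{t+h}|\F_{t+h}]=0$. By \eqref{lag}, \eqref{mom} and \eqref{mom2}, its contribution has second moment at most $Kh\cdot(\rho^2/h)\cdot(nh)^{-1}=o(1/n)$.

For the third write
\[
a'_t=(N_{t+h}-N_t)+N'_t+O(h),\qquad N'_t=\frac1h\int_{t+h}^{t+2h}(N_s-N_{t+h})\,ds .
\]
The $O(h)$ part contributes $O_\P(h\|A\|_2)$, which is negligible. The product $A_t\otimes N'_t$ is centered given $\F_{t+h}$ and has second moment at most $K\rho^2$. As $M$ is continuous, the product rule gives
\begin{align*}
A_t\otimes(N_{t+h}-N_t)={}&\frac1h\int_t^{t+h}(M_s-M_t)\otimes dN_s+\frac1h\int_t^{t+h}dM_s\otimes(N_{s-}-N_t)\\
&+\frac1h\big(\langle M,N\rangle_{t+h}-\langle M,N\rangle_t\big).
\end{align*}
The two stochastic integrals are centered given $\F_t$, and again the second moments are at most $K\rho^2$. By \eqref{lag}, these three centered terms contribute a second moment of at most $Kh\rho^2=o(1/n)$.

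The bracket is the term through which leverage and endogeneity interact. By Fubini's theorem it contributes a finite sum of integrals $\int_0^T\psi'_s\chi_s\bar H^{kl}_s\,ds$. Here $\psi'$ is a moving average over length $h$ of an entry of $\nabla^2g(c)$, so it is bounded and Lipschitz with constant $K/h$. The process $\chi$ is the density of the bracket of a component of $Y$ with an entry of $N$. It is bounded by the Kunita--Watanabe inequality and does not depend on $n$. By Lemma \ref{osc} these integrals are negligible. Hence so is the second term in \eqref{twoterms}.

\emph{Step 4. The linear term.} Let $\bar Z^n=\sqrt n\int\nabla g(c_s)\cdot dM_s$. We have $\E\int_0^T|\psi_s-\nabla g(c_s)|^2ds\le Kh$, including the two boundary zones. So $\sqrt n\int_0^T\psi_s\cdot dM_s-\bar Z^n_T$ has second moment at most $Knh\rho^2\to0$. By \eqref{Hbar}, $\langle\bar Z^n-Z^n\rangle_T\toP0$ and $\E\langle\bar Z^n\rangle_T\le K$. This proves (i) and the tightness in (ii).

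\emph{Step 5. The variance.} Put $\Gamma_t=\nabla g(c_t)\cdot(A_{t+h}-A_t)$. On $\Omega_n$, the difference between $g(\widehat c_{t+h})-g(\widehat c_t)$ and $\Gamma_t$ is at most
\[
K\Big(|a_t|+|a'_t|+\sum_{s\in\{t,t+h\}}\big(|\varepsilon_s|+|\vartheta_s|+|A_s|^2\big)\Big).
\]
By \eqref{mom}, \eqref{mom2} and Lemma \ref{decomp}, $nh$ times the integral of its square is $\prec nh^2+\rho^2/h+nu^{4-r}$, and thus $o_\P(1)$. By the triangle inequality in $L^2(dt)$, it suffices to show that $\frac{nh}2\int_0^{T'}\Gamma_t^2dt-\langle\bar Z^n\rangle_T\toP0$.

Let $v_t$ be $h^{-2}$ times the quadratic variation of $s\mapsto\nabla g(c_t)\cdot M_s$ over $[t,t+2h]$. Then $\Gamma_t^2-v_t$ is centered given $\F_t$, and $\|\Gamma^2-v\|_2^2\le K\rho^2/(nh^2)$ as in \eqref{mom}. By \eqref{lag}, $nh\int_0^{T'}(\Gamma_t^2-v_t)\,dt$ has second moment at most $Knh\rho^2\to0$.

By Fubini's theorem, $\frac{nh}2\int_0^{T'}v_t\,dt$ is obtained from $\langle\bar Z^n\rangle_T$ by replacing $(\nabla g\otimes\nabla g)(c_s)$ with its moving average, formed as in $\psi_s$. The difference of these two weights has $L^2(ds\otimes\P)$-norm at most $Kh^{1/2}$. By \eqref{Hbar} and the Cauchy--Schwarz inequality, the resulting error has $L^1$-norm at most $Kn\cdot h^{1/2}\cdot\rho n^{-1/2}=K(nh\rho^2)^{1/2}\to0$. This proves (ii).

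\emph{Step 6. Orthogonality.} For a bounded martingale $\Xi$, the brackets of $\Xi$ with the components of $W$ have square-integrable densities. Hence $\langle Z^n,\Xi\rangle_t=\sqrt n\sum_{k,l}\int_0^t\chi^{kl}_sH^{kl}_s\,ds$, with processes $\chi^{kl}$ as in Lemma \ref{osc}. That lemma with $\psi=1_{[0,t]}$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
We adapt the argument of Jacod (1997), so that the bracket has to converge only at time $T$. Fix $\theta\in\mathbb R$, $R>0$ and a bounded random variable $\xi$. Since $Z^n_T$ and $V$ are $\F_T$-measurable, we may assume that $\xi$ is too.

Let $\widetilde Z$ be $Z^n$ stopped when its bracket reaches $R$. Then $E^n=\exp(i\theta\widetilde Z+\theta^2\langle\widetilde Z\rangle/2)$ is a martingale, bounded uniformly in $n$. Put $\Xi_t=\E[\xi e^{-\theta^2(V\wedge R)/2}|\F_t]$. We have $\E[\Xi_TE^n_T]=\E[\Xi_T]+\E\langle\Xi,E^n\rangle_T$, and integration by parts gives
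\[
\langle\Xi,E^n\rangle_T=i\theta\Big(E^n_T\langle\Xi,\widetilde Z\rangle_T-\int_0^T\langle\Xi,\widetilde Z\rangle_s\,dE^n_s\Big).
\]
This tends to zero in probability, by Theorem \ref{main}(iii) and because $E^n$ has a bounded bracket. It is dominated by $K\langle\Xi\rangle_T^{1/2}$, so its expectation tends to zero as well.

By Theorem \ref{main}(ii), $\langle\widetilde Z\rangle_T\toP V\wedge R$. We conclude that $\E[\xi e^{i\theta\widetilde Z_T}]\to\E[\xi e^{-\theta^2(V\wedge R)/2}]$. Letting $R\to\infty$ shows that $Z^n_T$ converges stably to $\sqrt V\mathcal N$. Both claims now follow from Theorem \ref{main}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
We show that $\langle Z^n\rangle_T\toP V$. The reduction to a locally ergodic Markov process is an idea of Potiron and Mykland (2017). By localization, $b$, $\sigma$, $c^{-1}$ and $\nabla g(c)$ may be taken bounded.

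\emph{Step 1. Durations.} Given the past, a window of length $1/n$ contains an observation of $X^l$ with probability bounded away from zero. This is clear in case (b). In case (a) it suffices that $X^l$ oscillates by more than $(\beta^-_l+\beta_l^+)/\sqrt n$ in the window. Hence $n(s-\tau^{kl}(s))$ has exponential tails, uniformly in $s$ and $n$.

It follows that $|\pi_n|_T=O_\P(n^{-1}\log n)$. Since $\sum_i|\I^l_i\cap[0,T]|^2=2\int_0^T(s-\tau^l(s))\,ds$, Condition \ref{condS} holds for all $\kappa<1$. Now split according to the integer part of $n(s-\tau^{kl}(s))$, and apply the Cauchy--Schwarz and BDG inequalities. This shows that all moments of $\sqrt n\,U_s$ are bounded uniformly in $s$ and $n$.

\emph{Step 2. The frozen model.} Here $D$ is a Markov process, and it satisfies Doeblin's condition. In case (b), with positive probability each Poisson measure has exactly one point in $[0,1]\times[0,\sup\Lambda_l]$, and its mark is below $\inf\Lambda_l$. On this event $D_1$ does not depend on $D_0$.

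In case (a), the number of resets up to time $1$ is tight, uniformly in $D_0$. If there are at most $j$ resets, $D^l_1$ is close to a barrier only if $D^l_0+(\sigma W_1)^l$ is close to a finite set depending on $j$. So with probability at least $1/2$, $D_1$ lies in a fixed compact subset of the open box between the barriers. From this set, the transition density of $\sigma W$ killed at the boundary is bounded below on a fixed ball.

Thus $D_v$ converges in total variation as $v\to\infty$, uniformly in $D_0$. By Step 1, $U_v$ is determined by the evolution on $[v-v',v]$ outside an event whose probability is exponentially small in $v'$. So $U_v$ converges in total variation to a law $\nu(\sigma)$, uniformly in $D_0$. The moment bounds let us pass to first and second moments. The same holds for $U_v1_{\mathcal G_v}$, where $\mathcal G_v$ is the event that all $\tau^{kl}(v)$ exceed $v/2$.

\emph{Step 3. Freezing.} Fix $t$ and $v$, and rescale $[t,t+v/n]$ to $[0,v]$. The rescaled increments $W^n$ of $W$ and the rescaled Poisson measures are independent of $\F_t$. The rescaled increments of $X$ differ from $\sigma_tW^n$ by $o_\P(1)$, uniformly on $[0,v]$, and $D^n_t$ is tight.

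The variable $U_v1_{\mathcal G_v}$ is a function of the starting point, the driving path and the Poisson measures. (In case (a) a starting point on a barrier is reset at once.) This function is almost surely continuous when the path is a nondegenerate Brownian motion. Indeed, such a path crosses a level immediately after reaching it, no two components are observed at the same positive time, none is observed at $v/2$ or $v$, and no Poisson mark equals the intensity.

Let $F(U)$ be $U$ or $U\otimes U$, and put $F^n_s=F(\sqrt n\,U_s)$ and $f_s=\int F\,d\nu(\sigma_s)$. The continuous mapping theorem along subsequences, Step 2 and the moment bounds give
\[
\lim_{v\to\infty}\limsup_{n\to\infty}\E\big|\E[F^n_{t+v/n}|\F_t]-f_t\big|=0\qquad\text{for every }t.
\]

\emph{Step 4. Averaging.} By \eqref{lag} and $n\ell\to\infty$, the moving average of $F^n_{t+v/n}-\E[F^n_{t+v/n}|\F_t]$ tends to zero in $L^2$ for fixed $v$. The time shift by $v/n$ has a negligible effect on moving averages over length $\ell$. With Step 3 and $\Av f\to f$ we get $\Av F^n\to f$ in $L^1(dt\otimes\P)$, and by the moment bounds also in $L^2(dt\otimes\P)$. In particular $\sqrt n\,m$ converges in $L^2$ to the mean of $\nu(\sigma_t)$.

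As in Lemma \ref{osc}, $\int_0^T\chi(F^n-\Av F^n)\,ds\toP0$ for bounded $\chi$. Expanding $H\otimes H=(U-m)\otimes(U-m)$ therefore gives
\[
n\int_0^T\chi_s\,H_s\otimes H_s\,ds\toP\int_0^T\chi_s\operatorname{Cov}_{\nu(\sigma_s)}(U)\,ds,
\]
and so $\langle Z^n\rangle_T\toP V$.

Finally let the $l$-th column of $\nabla g$ be nonzero. In the stationary frozen model, $\sum_k\partial_{kl}g\,U^{kl}$ moves like a nondegenerate Brownian motion between observation times. It is thus not constant under $\nu$. As $c$ is invertible, the integrand of $V$ is positive.
\end{proof}

\subsection{Proofs for Section \ref{sec:ci}}

\begin{proof}[Proof of Theorem \ref{honest}]
By the Dambis--Dubins--Schwarz theorem, $Z^n_T=B^n_{\langle Z^n\rangle_T}$ for a Brownian motion $B^n$ on an extension of the space. Theorem \ref{main} and the uniform continuity of $w$ on compact sets show that, for all $R,\varepsilon>0$, the upper limit of the non-coverage probability is at most
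\[
\limsup_n\P(\langle Z^n\rangle_T>R)+\P\big(|B_v|>w(v)-\varepsilon\text{ for some }v\le R\big).
\]
As $\varepsilon\downarrow0$, the second term decreases to $\P(|B_v|\ge w(v)\text{ for some }v\le R)\le\alpha$. Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\theta$ be uniform on $[-R,R]^q$ and independent of $W$. We call $(s_{k-1,n},s_{k,n}]$ the $k$-th block and put $d_k=s_k-s_{k-1}$. Let $\xi^k=(\xi^k_i)_i$ be the increments of $X^\theta$ on the grid of spacing $1/n$ in this block. Define
\[
Q_k=\sqrt n\Big(\sum_i(\xi^k_i)^2-(s_{k,n}-s_{k-1,n})\Big),\qquad E_k=Q_k-\theta_k\int\phi_k(t)\,dt .
\]
Then $E_k$ is the normalized error of the realized variance in block $k$.

\emph{Step 1. The errors are asymptotically independent of the data.} The $\xi^k_i$ are independent and normal given $\theta_k$, with variances $(1+\theta_k\bar\phi_i/\sqrt n)/n$. Here $\bar\phi_i\in[0,1]$, and $\bar\phi_i=1$ for all but $O(\sqrt n)$ indices. By Taylor's formula, the log-likelihood ratio of a parameter value $x$ against $0$ is
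\[
xQ_k/2-x^2d_k/4+o_\P(1),\qquad\text{uniformly in }|x|\le R .
\]
Also $Q_k$ is tight and $\int\phi_k\,dt\to d_k$. So the conditional law of $E_k$ given $\xi^k$ is within $o_\P(1)$, in total variation, of the law $N(0,2d_k)$ conditioned on $[Q_k-Rd_k,Q_k+Rd_k]$.

Now $Q_k-\theta_kd_k$ is asymptotically $N(0,2d_k)$ for every $R$, and $\theta_k$ is uniform. Hence the endpoints of this interval tend to $\mp\infty$ in probability as first $n\to\infty$ and then $R\to\infty$. In the rest of the proof, $o(1)$ refers to this iterated limit.

Let $\mathcal D_k$ be generated by $\xi^1,\dots,\xi^k$, by $\theta_{k+1},\dots,\theta_q$ and by all increments of $X^\theta$ after $s_{k,n}$. Different blocks are independent. Therefore the conditional law of $(E_1+\dots+E_j)_{j\le k}$ given $\mathcal D_k$ has expected total variation distance $o(1)$ from the law of $(B_{2s_j})_{j\le k}$. Both $I_n(X^\theta,\pi^k)$ and $\sqrt n\,G^\theta+E_1+\dots+E_k$ are $\mathcal D_k$-measurable.

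\emph{Step 2. The scheme.} Let $\mathcal A_k$ be the event that $k$ is the first index with $|E_1+\dots+E_k|>w_k$. Let $p_k$ be the probability of the corresponding event for $(B_{2s_j})_j$. Put $S=k$ on $\mathcal A_k$, and $S=q$ if no $\mathcal A_k$ occurs. For every fixed $\theta$, $s_{S,n}$ is a stopping time. On $\mathcal A_k$ we have $I_n(X^\theta,\pi^S)=I_n(X^\theta,\pi^k)$.

By assumption and dominated convergence, the latter interval has length at most $2w_k/\sqrt n$ with probability tending to one. In that case it covers $G^\theta$ only if $E_1+\dots+E_k$ lies in a $\mathcal D_k$-measurable interval of length at most $2w_k$. Such an interval cannot contain both $x$ and $-x$ when $|x|>w_k$. The law of $B$ and the first-crossing event are invariant under a change of sign. So Step 1 yields
\[
\P\big(\mathcal A_k\cap\{G^\theta\in I_n(X^\theta,\pi^S)\}\big)\le p_k/2+o(1),\qquad \P(\mathcal A_k)=p_k+o(1).
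\]
The non-coverage probability, averaged over $\theta$, is therefore at least $\frac12\sum_kp_k-o(1)$. Honesty gives $\sum_kp_k\le2\alpha$, which is \eqref{nec}.

\emph{Step 3. The converse.} Take any bounded sequence $\theta_n$ and any admissible $S_n$. The processes $X^{\theta_n}$ satisfy Condition \ref{condX}(i)--(iii) with $b=0$, $\varphi=0$, $N=0$ and bounds that do not depend on $n$. The schemes satisfy \eqref{surely} uniformly.

The proof of Theorem \ref{main}(i),(ii) uses that the model is fixed only when it applies Lemma \ref{osc}, and there $\chi$ now vanishes. So these two statements, and with them Theorem \ref{honest}, hold along the sequence. This is honesty.

Under $\pi^k$ the law of large numbers gives $n\int_0^1U_s^2ds\toP s_k/2$. Moreover $m$ is negligible by Remark \ref{rem}(c), and $c^\theta\to1$ uniformly. Hence $\langle Z^n\rangle_1$ and $\widehat V_n$ converge in probability to $2s_k$.
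\end{proof}

\begin{thebibliography}{99}\small
\bibitem{An} Anscombe, F.~J. (1954). Fixed-sample-size analysis of sequential observations. \emph{Biometrics} 10, 89--100.
\bibitem{Be} Berman, S.~M. (1964). Limit theorems for the maximum term in stationary sequences. \emph{Ann. Math. Statist.} 35, 502--516.
\bibitem{BV} Bibinger, M. and M. Vetter (2015). Estimating the quadratic covariation of an asynchronously observed semimartingale with jumps. \emph{Ann. Inst. Statist. Math.} 67, 707--743.
\bibitem{Ch} Chen, R.~Y. (2019). The Fourier transform method for volatility functional inference by asynchronous observations. arXiv:1911.02205.
\bibitem{Fu} Fukasawa, M. (2010). Realized volatility with stochastic sampling. \emph{Stochastic Process. Appl.} 120, 829--852.
\bibitem{HY05} Hayashi, T. and N. Yoshida (2005). On covariance estimation of non-synchronously observed diffusion processes. \emph{Bernoulli} 11, 359--379.
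\bibitem{HY11} Hayashi, T. and N. Yoshida (2011). Nonsynchronous covariation process and limit theorems. \emph{Stochastic Process. Appl.} 121, 2416--2454.
\bibitem{Ja} Jacod, J. (1997). On continuous conditional Gaussian martingales and stable convergence in law. \emph{S\'eminaire de Probabilit\'es XXXI}, 232--246.
\bibitem{JR} Jacod, J. and M. Rosenbaum (2013). Quarticity and other functionals of volatility: efficient estimation. \emph{Ann. Statist.} 41, 1462--1484.
\bibitem{Ko} Koike, Y. (2013). Central limit theorems for pre-averaging covariance estimators under endogenous sampling times. arXiv:1305.1229.
\bibitem{LCLJ} Li, C.-X., J.-Y. Chen, Z. Liu and B.-Y. Jing (2014). On integrated volatility of It\^o semimartingales when sampling times are endogenous. \emph{Comm. Statist. Theory Methods} 43, 5263--5275.
\bibitem{LLX} Li, J., Y. Liu and D. Xiu (2019). Efficient estimation of integrated volatility functionals via multiscale jackknife. \emph{Ann. Statist.} 47, 156--176.
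\bibitem{LMRZZ} Li, Y., P.~A. Mykland, E. Renault, L. Zhang and X. Zheng (2014). Realized volatility when sampling times are possibly endogenous. \emph{Econometric Theory} 30, 580--605.
\bibitem{Ma} Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. \emph{Scand. J. Statist.} 36, 270--296.
\bibitem{MV} Martin, O. and M. Vetter (2018). Laws of large numbers for Hayashi--Yoshida-type functionals. arXiv:1803.05653.
\bibitem{MZ} Mykland, P.~A. and L. Zhang (2017). Assessment of uncertainty in high frequency data: the observed asymptotic variance. \emph{Econometrica} 85, 197--231.
\bibitem{PM} Potiron, Y. and P.~A. Mykland (2017). Estimation of integrated quadratic covariation with endogenous sampling times. \emph{J. Econometrics} 197, 20--41.
\bibitem{Ro} Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. \emph{Ann. Math. Statist.} 41, 1397--1409.
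\end{thebibliography}

\end{document}
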